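\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Minimal Skorokhod embeddings: a direct proof for centred and
non-centred targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cox and Hobson showed that an embedding in Brownian motion of an integrable
law with negative mean is minimal exactly when the negative part of the
stopped process is uniformly integrable, and they gave several equivalent
criteria. Their proof is a reduction to Monroe's theorem for centred laws.

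We give a short proof of the full result which needs neither Monroe's theorem
nor the reduction, and which covers the centred case at the same time. Below
any given embedding we take a stopping time which is maximal subject to a
bound on its potential, and we observe that it embeds the same law.
\end{abstract}

\section{Introduction}

A stopping time $T$ of a Brownian motion $(B_t)_{t\ge0}$ is said to embed a
law $\mu$ if $B_T\sim\mu$. The problem of finding such times goes back to
\citet{Sk}, and its many solutions are surveyed by \citet{Ob}. An embedding
can always be prolonged without changing the stopped law, which leads to the
following question:
\begin{quote}
How can one recognise the embeddings which cannot be shortened?
\end{quote}

\begin{definition}
An embedding $T$ of $\mu$ is \emph{minimal} if every embedding $S$ of $\mu$
with $S\le T$ is almost surely equal to $T$.
\end{definition}

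For integrable $\mu$ the answer is known. It is due to \citet[Theorem~3]{Mo}
when $\mu$ is centred, and to \citet[Theorems~3 and~5]{CH} otherwise. We write
$x^\pm=\max(\pm x,0)$.

\begin{theorem}[Monroe; Cox and Hobson]\label{thm:short}
Let $T$ embed an integrable law with mean $m$. If $m=0$, minimality of $T$ is
equivalent to uniform integrability of $(B_{t\wedge T})_{t\ge0}$. If $m<0$, it
is equivalent to uniform integrability of $(B^-_{t\wedge T})_{t\ge0}$.
\end{theorem}

The difficulty is to show that minimality implies uniform integrability, since
for this one has to produce a smaller embedding. Cox and Hobson argue by
contradiction. A continuity argument gives them a level such that, conditional
on reaching it, the remaining problem is centred. They show that minimality
passes to this conditional problem, and then apply Monroe's theorem. The
extension to general starting laws by \citet{Co} relies in turn on
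Theorem~\ref{thm:short}, as do the criterion of \citet{CK} in terms of local
time and the treatment of the Brownian case by \citet{GU}.

Our aim is to construct the smaller embedding directly. Starting from time
zero, we run the process for as long as we can, subject to two rules: never go
beyond $T$, and never let the potential $x\mapsto\E(x-B_{t\wedge S})^+$ of the
stopped process exceed that of $\mu$. Where the two potentials still differ at
the end, only $T$ can have stopped us, so there we have deposited no more mass
than $\mu$ has. The gap between the potentials is therefore convex wherever it
is positive, and this forces it to vanish. This argument,
Lemma~\ref{lem:key} below, replaces both Monroe's theorem and the reduction to
it. It uses optional stopping at bounded times, and involves no conditioning,
no extra randomisation and no approximation of $\mu$. The criteria of Cox and
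Hobson can then be arranged in a cycle of short implications.

Several of the ingredients are borrowed. Raising a potential by running the
process to the exit from an interval is the method of \citet{CW} and
\citet{Ch}; here each such step is cut off at $T$. The exhaustion which gives
a maximal time is standard, and is the counterpart of the existence of minimal
times in \citet[Proposition~2]{Mo}. The link between uniform integrability and
hitting probabilities, as in condition (v) below, goes back to \citet{AGY}.
For centred laws minimality has also been studied through potentials and
Chacon's standard stopping times; see \citet{CG} and
\citet[Section~8]{Ob}. We have not had access to the full texts of \citet{Mo}
and \citet{CG}, so we make no claim of priority for the method in the centred
case.

Section~\ref{sec:min} contains the full statement, two lemmas, and the proof.

\section{Minimal Embeddings for Distributions with Non-positive Mean}
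\label{sec:min}

Throughout, $B$ is a Brownian motion with $B_0=0$, relative to a filtration
$(\F_t)$ which satisfies the usual conditions. This may be the natural
filtration or a larger one, and we never enlarge it. Embeddings are almost
surely finite, and relations between random variables hold almost surely. The
hitting time of $x$ is denoted by $H_x=\inf\{t>0:B_t=x\}$.

We shall prove the following. For $m<0$, conditions (i)--(viii) are those of
\citet[Theorem~5]{CH}, with the same numbering, and (vi$'$) is the condition
in their Theorem~3.

\begin{theorem}\label{thm:main}
Suppose that $T$ embeds an integrable law $\mu$ with mean $m\le0$. The
following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is minimal;
\item[(ii)] $\E(B_S\mid\F_R)\le B_R$ whenever $R\le S\le T$ are stopping
times;
\item[(iii)] $\E(B_T\mid\F_S)\le B_S$ whenever $S\le T$ is a stopping time;
\item[(iv)] $\E(B_T;T>H_{-\gamma})\le-\gamma\Pr(T>H_{-\gamma})$ for every
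$\gamma>0$;
\item[(v)] $\gamma\Pr(T>H_{-\gamma})\to0$ as $\gamma\to\infty$;
\item[(vi)] $\{B_S^-:S\le T\text{ a stopping time}\}$ is uniformly integrable;
\item[(vi$'$)] $(B^-_{t\wedge T})_{t\ge0}$ is uniformly integrable;
\item[(vii)] $\E B_{T\wedge H_x}=0$ for every $x>0$.
\end{enumerate}
If $\mu$ is carried by $[\alpha,\infty)$, where $\alpha<0$, a further
equivalent condition is
\begin{enumerate}
\item[(viii)] $\Pr(T\le H_\alpha)=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) For $m\ge0$ the theorem applies to $-B$. For $m=0$ it applies to both $B$
and $-B$, and so both parts of Theorem~\ref{thm:short} follow.

\noindent(b) The proof shows that under these conditions $B_S$ is integrable
for every stopping time $S\le T$. By (ii) its mean is non-positive, and $S$
inherits (ii) from $T$. Hence $S$ is minimal too, which is Corollary~7 of
\citet{CH}.
\end{remark}

Minimality enters the proof only through two lemmas, one for each direction.
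In both, $T$ and $\mu$ are as in Theorem~\ref{thm:main}. The first is the
familiar argument from $\E T=\E B_T^2$, with the square replaced by a convex
function of suitable growth. Similar devices appear in \citet{CK} and
\citet{BCH}.

\begin{lemma}\label{lem:suff}
If (vi) holds, then $T$ is minimal.
\end{lemma}

\begin{proof}
Let $\phi(x)=\log(1+e^{-x})$, so that $|\phi'|\le1$, $\phi''>0$ and
$0\le\phi(x)\le x^-+\log2$. For a stopping time $S\le T$, take expectations in
It\^o's formula at time $t\wedge S$ and let $t\to\infty$. Using (vi) on the
left and monotone convergence on the right, we get
\[
\E\phi(B_S)=\phi(0)+\frac12\,\E\int_0^S\phi''(B_u)\,du<\infty .
\]
If $B_S\sim B_T$, it follows that $\E\int_S^T\phi''(B_u)\,du=0$, and so $S=T$.
\end{proof}

The second lemma is the heart of the matter. Its statement is a known
consequence of Theorem~\ref{thm:short} and the existence of minimal times. We
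reverse this order of deduction.

\begin{lemma}\label{lem:key}
There is an embedding $S\le T$ of $\mu$ for which
$(B^-_{t\wedge S})_{t\ge0}$ is uniformly integrable.
\end{lemma}

\begin{proof}
For a finite stopping time $R$ define the potential
\[
P_R(x)=\E(x-B_R)^+=\int_{-\infty}^x\Pr(B_R\le y)\,dy ,
\]
and let $\Cc$ be the set of stopping times $R\le T$ such that
\[
P_{t\wedge R}(x)\le P_T(x)\qquad\text{for all }t\ge0,\ x\in\R .
\]

\emph{Step 1: the choice of $S$.} We have $0\in\Cc$, since
$P_T(x)\ge(x-m)^+\ge x^+$ by Jensen's inequality. By Fatou's lemma $\Cc$ is
closed under increasing limits, and so it has a maximal element. Explicitly,
let $S_0=0$, choose $S_{n+1}$ to minimise $\E e^{-R}$ to within $2^{-n}$ over
$\{R\in\Cc:R\ge S_n\}$, and put $S=\lim S_n\in\Cc$. If $R\in\Cc$ and $R\ge S$,
then $\E e^{-R}\ge\E e^{-S}-2^{-n}$ for every $n$, so $R=S$.

As $\gamma\to\infty$,
\[
\sup_t\E(B^-_{t\wedge S}-\gamma)^+=\sup_tP_{t\wedge S}(-\gamma)
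\le P_T(-\gamma)\to0 ,
\]
so $(B^-_{t\wedge S})_{t\ge0}$ is uniformly integrable. The same is then true
of the submartingale $(x-B_{t\wedge S})^+$, and therefore
$P_{t\wedge S}(x)\uparrow P_S(x)$ as $t\to\infty$. Hence
\[
D(x):=P_T(x)-P_S(x)=\int_{-\infty}^xG(y)\,dy\ \ge\ 0,
\]
where $G(y)=\Pr(B_T\le y)-\Pr(B_S\le y)$. It remains to show that $G=0$.

\emph{Step 2: $G$ is non-decreasing near any point $y$ with $D(y)>0$.} Since
$D$ is continuous, there is an open interval $I\ni y$, of some length
$\eps>0$, on which $D\ge\eps$. Let
\[
R=T\wedge\inf\{t\ge S:B_t\notin I\}.
\]
For each $t$, the values $B_{t\wedge R}$ and $B_{t\wedge S}$ either coincide
or both lie in $\bar I$. So for $x\in I$,
\[
P_{t\wedge R}(x)\le P_{t\wedge S}(x)+\eps\le P_S(x)+\eps\le P_T(x).
\]
For $x\notin I$ the function $(x-\cdot)^+$ is affine on $\bar I$, say with
slope $k$, and optional stopping gives
\[
P_{t\wedge R}(x)-P_{t\wedge S}(x)=k\,\E(B_{t\wedge R}-B_{t\wedge S})=0 .
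\]
Thus $R\in\Cc$, and $R=S$ by maximality. But $R>S$ on $\{B_S\in I,\ S<T\}$,
because the paths are continuous. Hence $S=T$ on $\{B_S\in I\}$, and for $a<b$
in $I$,
\[
G(b)-G(a)=\Pr(a<B_T\le b)-\Pr(a<B_S\le b)\ge0 .
\]

\emph{Step 3: $G=0$.} Suppose that $G(y)>0$ for some $y$. As $G$ is
right-continuous and $D(y)\ge0$, we have $D>0$ just to the right of $y$. Let
$z=\inf\{x>y:D(x)=0\}\in(y,\infty]$. By Step~2 and right-continuity,
$G\ge G(y)>0$ on $(y,z)$. If $z<\infty$ this contradicts $D(z)=0$, and if
$z=\infty$ it contradicts $G(+\infty)=0$. So $G\le0$ everywhere. Since $D\ge0$
and $G$ is right-continuous, $G=0$.
\end{proof}

What is left is routine martingale theory.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We follow the cycle
\[
\text{(i)}\Rightarrow\text{(vi$'$)}\Rightarrow\text{(ii)}\Rightarrow
\text{(iii)}\Rightarrow\text{(iv)}\Rightarrow\text{(v)}\Rightarrow
\text{(vii)}\Rightarrow\text{(vi)}\Rightarrow\text{(i)}.
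\]

(i) $\Rightarrow$ (vi$'$). By minimality, the time $S$ of Lemma~\ref{lem:key}
equals $T$.

(vi$'$) $\Rightarrow$ (ii). For any stopping time $S\le T$ we have
$B^-_{t\wedge S}\le\E(B^-_{t\wedge T}\mid\F_{t\wedge S})$, so
$(B^-_{t\wedge S})_{t\ge0}$ is uniformly integrable. In particular
$\E|B_{t\wedge S}|=2\E B^-_{t\wedge S}$ is bounded, and $B_S$ is integrable.
Now let $R\le S$ and $A\in\F_R$. For $t\ge u$, optional stopping gives
\[
\E(B_{t\wedge S};A,\,R\le u)=\E(B_R;A,\,R\le u).
\]
Let $t\to\infty$, using Fatou's lemma for the positive part and uniform
integrability for the negative part, and then let $u\to\infty$. The result is
$\E(B_S;A)\le\E(B_R;A)$.

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). The first implication is
immediate. For the second, take $S=T\wedge H_{-\gamma}$ and integrate over
$\{T>H_{-\gamma}\}\in\F_S$.

(iv) $\Rightarrow$ (v). We have
$\gamma\Pr(T>H_{-\gamma})\le\E(|B_T|;T>H_{-\gamma})$, which tends to zero by
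dominated convergence.

(v) $\Rightarrow$ (vii). Put $U=T\wedge H_x$, so that $|B_U|\le|B_T|+x$. Since
$B$ is bounded up to time $U\wedge H_{-\gamma}$,
\[
0=\E B_{U\wedge H_{-\gamma}}
=\E(B_U;U\le H_{-\gamma})-\gamma\Pr(U>H_{-\gamma}).
\]
By (v), the right-hand side tends to $\E B_U$ as $\gamma\to\infty$.

(vii) $\Rightarrow$ (vi). With the same $U$, the non-negative martingale
$x-B_{t\wedge U}$ has the same mean as its almost sure limit $x-B_U$, so it
converges in $L^1$ by Scheff\'e's lemma. For a stopping time $S\le T$ we
therefore have
\[
B_{S\wedge H_x}=\E(B_U\mid\F_S)\ge-\E(B_T^-\mid\F_S).
\]
Letting $x\to\infty$ gives $B_S^-\le\E(B_T^-\mid\F_S)$, and the conditional
expectations of one integrable variable form a uniformly integrable family.

(vi) $\Rightarrow$ (i). This is Lemma~\ref{lem:suff}.

Finally, let $\mu$ be carried by $[\alpha,\infty)$. Under (viii) we have
$B_S^-\le|\alpha|$ for all $S\le T$, which gives (vi). Conversely, since
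$B_T\ge\alpha$, condition (iv) forces $T\le H_{\alpha-1/n}$ for every $n$.
Brownian motion goes below $\alpha$ immediately after $H_\alpha$, so
$H_{\alpha-1/n}\downarrow H_\alpha$ and (viii) follows.
\end{proof}

We end by noting where the hypotheses on $\mu$ were used in
Lemma~\ref{lem:key}. The sign of $m$ served only to show that $0\in\Cc$, which
is why the centred and non-centred cases need no separate treatment.
Integrability of the lower tail made $P_T$ finite, with $P_T(-\infty)=0$. If
$m=-\infty$ then $P_T\equiv\infty$ and the bound on the potential is vacuous.
In that case the equivalences themselves fail, as the example at the end of
Section~2 of \citet{CH} shows.

\end{document}
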